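\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\PR{\mathbb{P}}
\newcommand\EXP{\mathbb{E}}
\newcommand\reals{\mathbb{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cS{\mathcal{S}}
\newcommand\BELL{\mathscr{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Optimal Leakage Rates for Smart Metering Systems with a Rechargeable Battery and Markovian Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rechargeable battery hides part of a household's demand from its smart meter. Li, Khisti and Mahajan found the minimum mutual information leakage rate in single-letter form for i.i.d.\ demand. For Markovian demand they characterized it by a fixed point equation, assuming that the equation has a solution.

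We show that a solution always exists. For two-state Markovian demand and any battery size, we obtain a single-letter expression and an explicit optimal policy that remembers one meter reading. Two states is the limit: for three or more states and a unit battery, the optimal rate has no finite-letter expression with bounded auxiliary alphabets.

For large batteries there is again an explicit answer. For every irreducible and aperiodic Markovian demand, the optimal rate with a battery of size $m$ is $(2\pi^2\sigma^2+o(1))/m^2$ nats, where $\sigma^2$ is the asymptotic variance of the demand.
\end{abstract}

\section{Introduction}

The readings of a smart meter reveal when appliances are used, and hence much about the people who use them. A battery placed behind the meter separates the user's demand from the consumption that is reported. Because the battery is finite, cumulative consumption must stay close to cumulative demand, and some information is leaked. We study the smallest possible rate of this leakage when the demand has memory.

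We first summarize what is known. Particular charging policies were evaluated in~\cite{kalogridis,varodayan}. The closest work to ours is that of Li, Khisti and Mahajan~\cite{LKM}, who optimize over all causal policies. For i.i.d.\ demand $X$, they prove that the optimal rate is
\begin{equation}\label{eq:iid}
  \min_{P_S} I(S-X;X),
\end{equation}
where the battery state $S$ is independent of $X$. For Markovian demand, they give a dynamic program on a space of beliefs, and their infinite horizon theorem assumes that its fixed point equation can be solved. They also leave open how~\eqref{eq:iid} decays with the battery size $m$: in a continuous example, their bounds are of orders $1/m^2$ and $1/m$. Related dynamic programs appear in~\cite{yao,erdemir}. Models with renewable energy have single-letter solutions when the battery is absent or infinite~\cite{giaconi}. For the worst demand process and non-causal policies, the leakage rate is of order $1/m$~\cite{AEE}. To our knowledge, neither a single-letter solution nor the sharp dependence on $m$ was known for correlated demand and a finite battery.

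We make four contributions. First, we remove the solvability assumption of~\cite{LKM}, and we express the optimal rate using one auxiliary random variable of unbounded cardinality. Second, we extend~\eqref{eq:iid} to all two-state Markov chains and all battery sizes. Third, we show that no such extension to general Markov chains exists, already for three states. Fourth, we determine the large battery asymptotics for every chain, including the constant.

Several of our tools come from elsewhere. The vanishing discount method was applied to a related coding problem in~\cite{WLY}, and our continuity estimate is the argument of Alicki and Fannes~\cite{AF}. The two-state policy generalizes the invariant policies of~\cite{LKM}, and is analogous to the BCJR-invariant inputs of~\cite{SPP}. Variational formulas with auxiliary variables were recently given for hidden Markov entropy rates by Salek and Smith~\cite{SS}. Obstructions to finite formulas for other quantities are given in~\cite{agarwal,mimo,hmm}; ours uses a theorem of van den Dries, Macintyre and Marker~\cite{DMM}. The large battery analysis uses a weak signal expansion as in~\cite{prelov} and the density of least Fisher information on an interval. Fisher information is used as a privacy measure for smart meters in~\cite{FS}.

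\subsection{Notation}

Logarithms are natural and $h$ is the binary entropy function. We write $X_a^b=(X_a,\dots,X_b)$ and $X^b=X_1^b$. The law of $A$ given $B$ is $P_{A|B}$, the point mass at $z$ is $\delta_z$, and $A\sim B$ means that $A$ and $B$ have the same law. For a bounded function $V$, $\osc V=\sup V-\inf V$.

\section{Problem Formulation and Main Results}

\subsection{Model and problem formulation}

We use the model of~\cite{LKM}. The demand $X_t$, the consumption $Y_t$ and the battery state $S_t$ take values in $\cX=\{0,\dots,m_x\}$, $\cY=\{0,\dots,m_y\}$ and $\cS=\{0,\dots,m_s\}$, where $1\le m_x\le m_y$. The demand is an irreducible and aperiodic Markov chain with transition probabilities $Q(x'|x)$, stationary law $P_X$ and stationary mean $\mu$. The pair $(X_1,S_1)$ has an arbitrary law $\nu_1$.

A \emph{policy} $\mathbf q$ draws $Y_t$ from a conditional distribution $q_t(\cdot\mid x^t,s^t,y^{t-1})$, subject to
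\begin{equation}\label{eq:cons}
  S_{t+1}=S_t+Y_t-X_t\in\cS .
\end{equation}
The demand is exogenous: given $(X^t,S^t,Y^t)$, the law of $X_{t+1}$ is $Q(\cdot|X_t)$. The optimal leakage rate is
\[
  J^*=\inf_{\mathbf q}\ \limsup_{T\to\infty}\ \frac1T\, I^{\mathbf q}(X^T,S_1;Y^T).
\]

We use the following convention for a single time step. Given $(X,S,Y)$ and possibly some auxiliary variables, $S_+=S+Y-X$ is required to lie in $\cS$. The next demand $X_+$ is drawn from $Q(\cdot|X)$, conditionally independently of all these variables given $X$.

For a bounded function $V$ of a \emph{belief} $\nu$, that is, of a law on $\cX\times\cS$, the Bellman operator is
\begin{equation}\label{eq:bell}
  [\BELL V](\nu)=\inf_{P_{X,S,Y}:\ (X,S)\sim\nu}
  \big\{ I(X,S;Y)+\EXP\, V(P_{X_+,S_+|Y})\big\}.
\end{equation}
Let $V_T=\BELL^T0$. By~\cite[Theorem~1]{LKM}, $V_T(\nu_1)$ is the minimum total leakage over $T$ steps.

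\subsection{Main result for Markovian demand}

Let $\tau$ be the largest expected time, over all starting states of the demand, until either of the following: the next visit to $\{0\}$, or the next visit to $\cX\setminus\{0\}$. That is, $\tau$ is the maximum of these two families of expected hitting times. Put
\[
  C=(m_s+2)\,\tau\log|\cX|+\log(|\cX||\cS|).
\]

\begin{theorem}\label{thm:DP}
The following hold for every $Q$.
\begin{enumerate}
\item \emph{Value function:} There are a constant $J$ and a continuous function $v$ with $0\le v\le C$ such that
\begin{equation}\label{eq:acoe}
  J+v=\BELL v .
\end{equation}
Moreover, $v$ is concave and $v-H$ is convex.
\item \emph{Optimal leakage rate:} For all $T$ and $\nu$, $|V_T(\nu)-TJ|\le C$. For every initial law, $J^*=J$, and the time-homogeneous policy that attains the minimum in~\eqref{eq:acoe} is optimal.
\item \emph{Variational formula:} We have
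\begin{equation}\label{eq:var}
  J^*=\inf I(X,S;Y,U_+\mid U),
\end{equation}
where the infimum is over all laws of $(U,X,S,Y,U_+)$, with $U$ and $U_+$ in an arbitrary finite alphabet, such that $(U_+,X_+,S_+)\sim(U,X,S)$.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:DP}.

\subsection{Main result for two-state demand}

Let $\mathcal M$ be the polytope of laws of $(X,S,Y)$ on $\cX\times\cS\times\cX$ for which $(X_+,S_+)\sim(X,S)$. Define
\begin{equation}\label{eq:single}
  \underline J=\min_{P\in\mathcal M} I(X;\,S-X,\,Y\mid X_+).
\end{equation}
The objective equals $H(X|X_+)-H(X|X_+,S-X,Y)$. The first term is constant on $\mathcal M$, so~\eqref{eq:single} is a convex program.

\begin{theorem}\label{thm:binary}
For every $Q$, $J^*\ge\underline J$. If $m_x=1$, then the following hold for all $Q$, $m_s$ and $m_y$.
\begin{enumerate}
\item \emph{Optimal leakage rate:} $J^*=\underline J$.
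\item \emph{Optimal policy:} Let $P^*$ attain the minimum in~\eqref{eq:single}, and let
\begin{equation}\label{eq:qstar}
  q^*(y\mid x,s,y_{t-1})=\frac{P^*(x,s,y)\,Q(y_{t-1}|y)}{\sum_{y'}P^*(x,s,y')\,Q(y_{t-1}|y')},
\end{equation}
with $Y_t=X_t$ when the denominator vanishes. From any initial law, a start-up phase of finite expected length followed by $q^*$ has total leakage $TJ^*+O(1)$. After a suitable random initialization, the consumption under $q^*$ is a stationary Markov chain with transition probabilities $Q$.
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:binary}. For i.i.d.\ demand on any alphabet, $X$ and $S$ are independent under every $P\in\mathcal M$. Hence $\underline J$ is at least~\eqref{eq:iid}, and $\underline J=J^*$ by~\cite[Theorem~3]{LKM}. Thus~\eqref{eq:single} covers both solvable cases.

\subsection{Example: Binary model}

Let $m_x=m_s=1$, and let the demand change state with probability $\alpha\in(0,1)$. Write $\bar\alpha=1-\alpha$. By convexity, we may take $P$ to be invariant under complementing all three bits. Put $P(0,0,1)=c$ and $P(0,0,0)=rc$. Stationarity gives $P(1,0,1)=(r+\bar\alpha/\alpha)c$, and normalization gives $1/c=4r+2/\alpha$. With $\eta(a,b)=(a+b)\,h(a/(a+b))$, Theorem~\ref{thm:binary} becomes
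\[
  J^*=h(\alpha)-\max_{r\ge0}\frac{\eta(\bar\alpha r,\alpha)+\eta(\alpha r,\bar\alpha)}{2r+1/\alpha}.
\]
For $\alpha=1/2$ this is the half bit found in~\cite{varodayan,LKM}. For $\alpha=0.1$ it is about $0.255$ nats, against $0.325$ nats without a battery.

\subsection{Main result for three or more states}

To rule out a single-letter formula, we need a class of functions that contains all such formulas.

\begin{definition}\label{def:finite}
A subset of $\reals^n$ is \emph{definable} if it can be described by finitely many equations and inequalities built from real constants, $+$, $\times$ and $\exp$, using Boolean operations and quantifiers over real variables. A function is definable if its graph is.
\end{definition}

This is definability in the real exponential field. Entropies and mutual informations on fixed finite alphabets are definable functions of the joint law. Definability is preserved by limits in a real variable, by derivatives, and by infima and suprema over definable sets. So the class contains every $k$-letter expression with $k$ fixed and auxiliary alphabets of bounded size, with any finite nesting of minima and maxima. In particular, it contains~\eqref{eq:iid} and~\eqref{eq:single}.

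\begin{theorem}\label{thm:no}
Let $m_s=1$ and $m_x\ge2$, or more generally $m_s\ge1$ and $m_x\ge2\lfloor m_s/2\rfloor+2$. Then the function $Q\mapsto J^*$ is not definable, even when restricted to matrices with positive entries. In particular, the alphabet of $U$ in~\eqref{eq:var} admits no bound that depends only on the alphabet sizes.
\end{theorem}
The proof is in Section~\ref{sec:no}. For a unit battery, a single-letter formula therefore exists if and only if the demand has at most two states.

\subsection{Main result for large batteries}

Let $\sigma^2=\lim_{n\to\infty}\Var(X_1+\dots+X_n)/n$.

\begin{theorem}\label{thm:large}
For every $Q$ and $m_y$,
\[
  \lim_{m_s\to\infty} m_s^2\,J^*=2\pi^2\sigma^2 .
\]
If $\sigma^2=0$, then $J^*=0$ for all sufficiently large $m_s$.
\end{theorem}
The proof is in Section~\ref{sec:large}. It also gives the decay rate in the continuous example of~\cite{LKM}; see Remark~\ref{rem:cont}.

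\section{Proof of Theorem~\ref{thm:DP}}\label{sec:DP}

\subsection{Simplification of charging policies}

We recall the reduction behind~\cite[Theorem~1]{LKM}. The chain rule gives
\begin{equation}\label{eq:add}
  I(X^T,S_1;Y^T)\ge\sum_{t=1}^T I(X_t,S_t;Y_t\mid Y^{t-1}),
\end{equation}
with equality when $q_t$ depends only on $(x_t,s_t,y^{t-1})$. The law $P_{X_t,S_t,Y_t|Y^{t-1}}$ is admissible in~\eqref{eq:bell} at the belief $P_{X_t,S_t|Y^{t-1}}$, and it determines the next belief as in~\eqref{eq:bell}. Backward induction shows that $V_T(\nu_1)$ is the minimum total leakage. This holds for every stochastic matrix $Q$ and every joint law $\nu_1$.

The next lemma is due to~\cite{AEE}. We include a proof to show that the construction is causal.

\begin{lemma}\label{lem:alphabet}
The minimum total leakage does not depend on $m_y\ge m_x$.
\end{lemma}
\begin{proof}
Let $C_t=Y_1+\dots+Y_t$. Put $\tilde C_0=0$ and $\tilde C_t=\min\{C_t,\tilde C_{t-1}+m_x\}$. The increments $\tilde Y_t=\tilde C_t-\tilde C_{t-1}$ lie in $\cX$ and are functions of $Y^t$. The resulting battery state satisfies $\tilde S_{t+1}=\min\{S_{t+1},\tilde S_t+m_x-X_t\}$, so it stays in $\cS$. By data processing, $\tilde Y^T$ leaks no more than $Y^T$.
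\end{proof}

From now on $\cY=\cX$. The following \emph{steering rule} moves the battery to a target level $s^*$:
\begin{equation}\label{eq:steer}
  Y_t=\begin{cases}
    1, & X_t=0,\ S_t<s^*,\\
    X_t-1, & X_t>0,\ S_t>s^*,\\
    X_t, & \text{otherwise}.
  \end{cases}
\end{equation}
It needs at most $m_s$ visits of the demand to $\{0\}$ or to its complement. Hence $(X_t,S_t)$ reaches $(0,s^*)$ within expected time $(m_s+1)\tau$.

\subsection{Solution of the fixed point equation}

Let $\mathcal K$ be the set of bounded nonnegative functions $V$ of the belief such that $V$ is concave and $V-H$ is convex. For $V\in\mathcal K$ and any mixture of beliefs,
\begin{equation}\label{eq:affine}
  0\le V\Big(\sum_i\lambda_i\nu_i\Big)-\sum_i\lambda_iV(\nu_i)
  \le H\Big(\sum_i\lambda_i\nu_i\Big)-\sum_i\lambda_iH(\nu_i)\le H(\lambda).
\end{equation}
Two beliefs at total variation distance $\delta$ can be written as $\nu=(1-\delta)\omega+\delta\omega_1$ and $\nu'=(1-\delta)\omega+\delta\omega_2$. So~\eqref{eq:affine} gives
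\begin{equation}\label{eq:mod}
  |V(\nu)-V(\nu')|\le\delta\osc V+h(\delta).
\end{equation}
In particular, $V$ is continuous and the infimum in~\eqref{eq:bell} is attained.

\begin{lemma}\label{lem:K}
If $V\in\mathcal K$ and $0\le\gamma\le1$, then $\BELL(\gamma V)\in\mathcal K$.
\end{lemma}
\begin{proof}
Since $\gamma V-H=\gamma(V-H)-(1-\gamma)H$, we have $\gamma V\in\mathcal K$. So we may take $\gamma=1$.

Concavity is proved as in~\cite{LKM}. For fixed $P_{Y|X,S}$, the mutual information in~\eqref{eq:bell} is concave in $\nu$, and the second term is a sum of perspectives of $V$ composed with linear maps. An infimum of concave functions is concave.

For convexity, expand $H(X,X_+,S_+|Y)$ in two ways to get
\begin{equation}\label{eq:identity}
  H(X_+,S_+|Y)-H(X,S|Y)=H(X_+|X)-H(X|X_+,S_+,Y).
\end{equation}
Therefore the objective in~\eqref{eq:bell}, minus $H(\nu)$, equals
\[
  H(X_+|X)-H(X|X_+,S_+,Y)+\EXP\big[(V-H)(P_{X_+,S_+|Y})\big].
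\]
As functions of $P_{X,S,Y}$, the first term is linear and the other two are convex. Minimizing subject to the linear constraint $(X,S)\sim\nu$ gives a convex function of $\nu$.
\end{proof}

Put $\ell=\log|\cX|$. The operator $\BELL$ is monotone and commutes with adding constants. So for $\gamma<1$ the map $V\mapsto\BELL(\gamma V)$ is a contraction in the supremum norm, and it has a fixed point $V^\gamma\in\mathcal K$. Choosing $Y=X$ shows that $(1-\gamma)V^\gamma\le\ell$.

\begin{lemma}\label{lem:osc}
For all $\gamma<1$, $\osc V^\gamma\le C$.
\end{lemma}
\begin{proof}
Let $u(x,s)=V^\gamma(\delta_{(x,s)})$. At a point mass the mutual information in~\eqref{eq:bell} vanishes, so
\[
  u(x,s)=\gamma\min_y V^\gamma\big(Q(\cdot|x)\otimes\delta_{s+y-x}\big),
\]
where $y$ ranges over the feasible consumptions. By~\eqref{eq:affine} and $0\le(1-\gamma)V^\gamma\le\ell$,
\begin{equation}\label{eq:vertex}
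  \Big|u(x,s)-\min_y\sum_{x'}Q(x'|x)\,u(x',s+y-x)\Big|\le\ell .
\end{equation}
Let $s^*$ minimize $u(0,\cdot)$. Iterating~\eqref{eq:vertex} along the steering rule until $(0,s^*)$ is reached gives $u\le u(0,s^*)+(m_s+1)\tau\ell$. Iterating it along the minimizing $y$ until the demand is $0$ gives $u\ge u(0,s^*)-\tau\ell$. Finally, \eqref{eq:affine} gives $\min u\le V^\gamma\le\max u+\log(|\cX||\cS|)$.
\end{proof}

The functions $v^\gamma=V^\gamma-\min V^\gamma$ satisfy $(1-\gamma)\min V^\gamma+v^\gamma=\BELL(\gamma v^\gamma)$. They are uniformly bounded and equicontinuous by Lemma~\ref{lem:osc} and~\eqref{eq:mod}. Along a sequence $\gamma\to1$, they converge uniformly to some $v\in\mathcal K$, and $(1-\gamma)\min V^\gamma$ converges to some $J$. This proves part~1.

Applying $\BELL^T$ to $v-C\le0\le v$ gives $|V_T-TJ|\le C$, so $J^*\ge J$. The policy that attains the minimum in~\eqref{eq:acoe} has equality in~\eqref{eq:add}. By telescoping, its total leakage is at most $TJ+C$. This proves part~2.

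\begin{remark}\label{rem:continuity}
Parts 1 and 2 used only $\tau<\infty$, so they also hold for such chains when there are transient states. On the set where it is finite, $\tau$ is continuous in $Q$. Each $V_T(\nu)$ is also continuous in $Q$, being the minimum of a jointly continuous function over a compact set of policies. By part~2, $J^*$ is continuous on $\{Q:\tau<\infty\}$.
\end{remark}

\subsection{The variational formula}

Take any law that is admissible in~\eqref{eq:var}, and write $\nu_G=P_{X_+,S_+|G}$. Then
\begin{align*}
  J^*+\EXP\,v(P_{X,S|U})
  &\stackrel{(a)}\le I(X,S;Y|U)+\EXP\,v(\nu_{U,Y})\\
  &\stackrel{(b)}\le I(X,S;Y|U)+I(X_+,S_+;U_+|U,Y)+\EXP\,v(\nu_{U,Y,U_+})\\
  &\stackrel{(c)}\le I(X,S;Y,U_+|U)+\EXP\,v(\nu_{U_+}),
\end{align*}
where (a) is~\eqref{eq:acoe}, (b) uses the convexity of $v-H$, and (c) uses data processing and the concavity of $v$. The two terms involving $v$ are equal by stationarity. So $J^*$ is at most the infimum.

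For the reverse inequality, divide time into blocks of length $T\ge2$. In a block that starts from $(X,S)=z$, use the optimal $T$-step belief policy for $\delta_z$. Let $U_t$ be empty at the start of a block. At other times, let it record $z$ and the outputs so far in the block. Then $(U_t,X_t,S_t)$ is a finite Markov chain, and any stationary law of it is admissible in~\eqref{eq:var}.

The position in the block is uniform and is determined by $U$. The first position contributes at most $\log(|\cX||\cS|)$. At the other positions $U_+$ is a function of $(U,Y)$, so together they contribute at most $\max_zV_T(\delta_z)\le TJ^*+C$. The objective is therefore at most $J^*+2C/T$, which proves part~3.

\section{Proof of Theorem~\ref{thm:binary}}\label{sec:binary}

The main observation is that, with two demand states, every law in $\mathcal M$ gives a policy whose belief depends only on the last output.

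\subsection{Achievability}

\begin{lemma}\label{lem:reverse}
Let $m_x=1$ and $(X,S,Y)\sim P\in\mathcal M$. Draw $U$ from $Q(\cdot|Y)$, conditionally independently of $(X,S)$ given $Y$. Then $(Y,X_+,S_+)\sim(U,X,S)$.
\end{lemma}
\begin{proof}
Let $M_s$ be the $2\times2$ matrix with $(x,y)$ entry $P(x,s,y)$. Since $S_+\sim S$, the battery moves from $s$ to $s+1$ with the same probability as from $s+1$ to $s$. That is, $P(0,s,1)=P(1,s+1,0)$. It follows that
\begin{equation}\label{eq:transpose}
  \PR(X=x,S_+=s,Y=y)=(M_s)_{y,x}.
\end{equation}
Regard $Q$ as the matrix with $(x,x')$ entry $Q(x'|x)$. Then
\[
  \PR(X=x,S=s,U=u)=(M_sQ)_{x,u},\qquad
  \PR(X_+=x,S_+=s,Y=u)=(M_sQ)_{u,x}.
\]
Summing over $u$ and using $(X_+,S_+)\sim(X,S)$ shows that the row sums of $M_sQ$ equal the corresponding column sums. A $2\times2$ matrix with this property is symmetric.
\end{proof}

Apply the lemma to $P^*$ and put $U_+=Y$. The resulting law is admissible in~\eqref{eq:var}, so
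\begin{align*}
  J^*\le I(X,S;Y|U)
  &\stackrel{(a)}=H(X_+,S_+|Y)-H(X,S|Y)\\
  &\stackrel{(b)}=H(X|X_+)-H(X|X_+,S-X,Y)=\underline J .
\end{align*}
Here (a) uses Lemma~\ref{lem:reverse} and the Markov chain $U\to Y\to(X,S)$. Step (b) uses~\eqref{eq:identity} and $X_+\sim X$.

\subsection{Information theoretic converse}

By Theorem~\ref{thm:DP}, we may assume that the demand is stationary and that $S_1$ is independent of it. The next lemma holds for any $m_x$. We state it for blocks because Section~\ref{sec:large} needs that form.

\begin{lemma}\label{lem:converse}
Let $n$ divide $T$, and let $W_t=S_{t+1}-(X_{t+1}+\dots+X_{t+n})$. For every policy,
\[
  I(X^T,S_1;Y^T)+\log|\cS|\ \ge\sum_{t\in\{0,n,\dots,T-n\}}
  I\big(X_{t+1}^{t+n};\,W_t,Y_{t+1}^{t+n}\,\big|\,X_{t+n+1}\big).
\]
\end{lemma}
\begin{proof}
The left side is at least $I(X^{T+1};Y^T,S_{T+1})$. By the chain rule in reverse time, this is at least
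\[
  \sum_t\Big[H\big(X_{t+1}^{t+n}\big|X_{t+n+1}^{T+1}\big)
  -H\big(X_{t+1}^{t+n}\big|X_{t+n+1}^{T+1},Y^T,S_{T+1}\big)\Big].
\]
By the Markov property, the first entropy equals $H(X_{t+1}^{t+n}|X_{t+n+1})$. By~\eqref{eq:cons}, $W_t$ is a function of the conditioning variables in the second. So the second entropy is at most $H(X_{t+1}^{t+n}|X_{t+n+1},W_t,Y_{t+1}^{t+n})$.
\end{proof}

Take $n=1$ and let $\bar P_T=\frac1T\sum_{t=1}^TP_{X_t,S_t,Y_t}$. Conditional entropy is concave. Hence the leakage rate over $T$ steps, plus $T^{-1}\log|\cS|$, is at least the objective of~\eqref{eq:single} at $\bar P_T$. Under $\bar P_T$, the laws of $(X,S)$ and $(X_+,S_+)$ differ by at most $1/T$ in total variation. Every limit point of $\bar P_T$ therefore lies in $\mathcal M$, and $J^*\ge\underline J$. This proves the general bound and part~1.

\subsection{The optimal policy}

In the law constructed from $P^*$, the kernel $P_{Y|X,S,U}$ is~\eqref{eq:qstar}. By~\eqref{eq:transpose}, $Y$ has law $P_X$. A stationary two-state chain is reversible, so $P_{Y|U}=Q$.

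Let $\nu^{(j)}=P_{X,S|U=j}$. Suppose that the last output is $j$ and the belief is $\nu^{(j)}$. Under $q^*$, the next output has law $Q(\cdot|j)$. If that output is $y$, the next belief is
\[
  P_{X_+,S_+|U=j,Y=y}=P_{X_+,S_+|Y=y}=\nu^{(y)}
\]
by Lemma~\ref{lem:reverse}. So the consumption is Markov with transition probabilities $Q$, and it is stationary if $(Y_0,X_1,S_1)\sim(U,X,S)$. Started from $Y_0=j$ and $\nu^{(j)}$, the total leakage is $TJ^*+O(1)$, by equality in~\eqref{eq:add} and geometric ergodicity.

Now choose $j$ and $s^*$ with $\nu^{(j)}(0,s^*)>0$. Let $L_T(z)$ be the total leakage of $q^*$ started from $Y_0=j$ and $\delta_z$. Conditioning on $(X_1,S_1)$ gives
\[
  \sum_z\nu^{(j)}(z)L_T(z)\le TJ^*+O(1).
\]
Each $L_T(z)$ is at least $TJ^*-C$ by Theorem~\ref{thm:DP}. Hence $L_T(0,s^*)\le TJ^*+O(1)$.

From an arbitrary initial law, use~\eqref{eq:steer} until the state is $(0,s^*)$, and then run $q^*$ as if the last output had been $j$. Reveal $S_1$ and the demands of the start-up phase to the observer. They have bounded entropy, since the phase has finite expected length. Given them, the remaining leakage is at most $L_T(0,s^*)$. This proves part~2.

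\section{Proof of Theorem~\ref{thm:no}}\label{sec:no}

We use the following result.

\begin{theorem}[van den Dries, Macintyre and Marker {\cite[Theorem~5.11]{DMM}}]\label{thm:DMM}
The restriction of Euler's Gamma function to $(0,\infty)$ is not definable in the structure $\reals_{\mathrm{an},\exp}$. In particular, it is not definable in the sense of Definition~\ref{def:finite}.
\end{theorem}

We will recover the Gamma function from $J^*$ by taking limits and derivatives.

\subsection{A three-state family}

Let $m_x=2$ and $m_s=1$. For $p\in(0,1)$, $b\ge0$ and small $\epsilon>0$, put $\bar p=1-p$, $\epsilon_1=(1+b)\epsilon$, and
\begin{equation}\label{eq:family}
  Q=\begin{pmatrix}
    \epsilon & (1-\epsilon)p & (1-\epsilon)\bar p\\
    \epsilon_1 & (1-\epsilon_1)p & (1-\epsilon_1)\bar p\\
    1&0&0
  \end{pmatrix}.
\end{equation}
Start from $X_0=0$ and $S_1=1$. Let $G_t$ be the indicator of $X_t=2$. Let $O_t$ be the indicator that $X_t=0$ and $X_{t-1}\ne2$; we call this an \emph{event} at time $t$. Then
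\begin{equation}\label{eq:decomp}
  X_t=1+G_t-G_{t-1}-O_t .
\end{equation}
The events form a renewal process. Let $N$ be the time between two events, so that $H(O^T)/T\to H(N)/\EXP N$.

The policy $Y_t=1-O_t$ is feasible, with $S_{t+1}=1-G_t$, and its total leakage is $H(O^T)$. It is optimal up to an exponentially small error.

\begin{lemma}\label{lem:lazy}
For fixed $p$ and $b$, there is $c>0$ such that, for all small $\epsilon$,
\[
  0\le \frac{H(N)}{\EXP N}-J^*\le e^{-c/\epsilon}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:lazy}.

\subsection{Recovering the Gamma function}

Suppose that $J^*$ is a definable function of $(\epsilon,p,b)$. Let $\hat Q$ be the matrix~\eqref{eq:family} with the first two entries of its first column replaced by zero. Then
\[
  g_n:=\PR(N=n+1)=(1,0,0)\,\hat Q^n\,(\epsilon,\epsilon_1,0)^{\mathsf T}.
\]
The matrix $\hat Q$ is primitive. Let $\rho$ be its Perron eigenvalue and let $\kappa=\lim_n g_n\rho^{-n}$. The quantities $\rho$, $\kappa$ and $\EXP N$ are semialgebraic functions of $(\epsilon,p,b)$, and hence definable. With $r_{n,\epsilon}=g_n/(\kappa\rho^n)$,
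\begin{equation}\label{eq:HN}
  H(N)=-\log\kappa-(\EXP N-1)\log\rho-\kappa\sum_{n\ge0}\rho^n\,r_{n,\epsilon}\log r_{n,\epsilon}.
\end{equation}

Fix $p$ and $b$, and put $e_n=1-(-\bar p)^n$. For the chain with $\epsilon=0$ started at $0$,
\[
  \PR(X_n\ne2)=\frac{e_{n+1}}{1+\bar p},\qquad \PR(X_n=1)=\frac{p\,e_n}{1+\bar p}.
\]
At $\epsilon=0$, the eigenvalues $1,-\bar p,0$ of $\hat Q$ are simple. So the eigenvalues and spectral projections are continuous there. As $\epsilon\to0$, it follows that $\kappa/\epsilon\to(1+bp)/(1+\bar p)$, that $\EXP N=O(1/\epsilon)$, and that
\[
  r_{n,\epsilon}\to r_n:=\frac{e_{n+1}+bp\,e_n}{1+bp}.
\]
Also, $|r_{n,\epsilon}-1|$ decays geometrically in $n$, uniformly for small $\epsilon$. By~\eqref{eq:HN}, Lemma~\ref{lem:lazy} and dominated convergence,
\[
  \sum_{n\ge0}r_n\log r_n=-\lim_{\epsilon\to0}\frac{J^*\,\EXP N+\log\kappa+(\EXP N-1)\log\rho}{\kappa}.
\]
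Thus $\Psi_p(b)=(1+bp)\sum_nr_n\log r_n$ is a definable function of $(p,b)$.

The terms of this series and their derivatives in $b$ decay geometrically, so we may differentiate term by term. Using $(e_n-e_{n+1})^2=(1+\bar p)^2\bar p^{2n}$, we get
\[
  \Psi_p''(b)=\frac{p(1+\bar p)^2}{(1+bp)^2}\,\Sigma_p(b),\qquad
  \Sigma_p(b)=\sum_{n\ge0}\frac{p\,\bar p^{2n}}{e_{n+1}+bp\,e_n}.
\]
Now let $p\to0$, with $b$ in a bounded interval. We have $0\le e_n\le2$ and $e_{n+1}\ge1-\bar p^{n+1}\ge(n+1)p\bar p^n$. Hence $\Sigma_p(b)=O(\log(1/p))$, and
\[
  \frac{\Psi_p''(0)-\Psi_p''(b)}{2p}
  =\sum_{n\ge0}\frac{2bp^2\,\bar p^{2n}e_n}{e_{n+1}(e_{n+1}+bp\,e_n)}+O\big(p\log(1/p)\big).
\]
The $n$th term is at most $4b/(n+1)^2$. For even $n$ it tends to $0$. For $n=2j-1$, we have $e_n\to2$ and $e_{n+1}/p\to2j$, so it tends to $b/(j(j+b))$. The left side therefore converges boundedly to
\[
  \sum_{j\ge1}\frac{b}{j(j+b)}=\frac{d}{db}\big[\log\Gamma(1+b)+\gamma_0b\big],
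\]
where $\gamma_0$ is Euler's constant. Integrating in $b$ gives
\[
  \log\Gamma(1+b)=-\gamma_0b+\lim_{p\to0}\frac{b\Psi_p''(0)+\Psi_p'(0)-\Psi_p'(b)}{2p}.
\]
So $\Gamma(b)=\Gamma(1+b)/b$ is definable on $(0,\infty)$, contradicting Theorem~\ref{thm:DMM}. Hence $J^*$ is not definable on the family~\eqref{eq:family}.

\subsection{Larger alphabets}

Let $d=\lfloor m_s/2\rfloor+1$, so that $d\le m_s<2d\le m_x$. Let $\tilde Q$ move on $\{0,d,2d\}$ according to~\eqref{eq:family}, and let it send every other state to $0$. Start in $\{0,d,2d\}$ with $S_1=d$.

A policy for the three-state problem gives one for $\tilde Q$ when multiplied by $d$. Conversely, take a policy for $\tilde Q$ with cumulative consumption $C_t$. Then $\lfloor C_t/d\rfloor$ is a causal cumulative consumption for the three-state problem, with battery state $\lfloor S_{t+1}/d\rfloor\in\{0,1\}$. By data processing and Lemma~\ref{lem:alphabet}, the two problems have the same optimal rate.

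By Remark~\ref{rem:continuity}, this rate is the limit of $J^*$ at $(1-\delta)\tilde Q+\delta/|\cX|$ as $\delta\to0$. These matrices have positive entries. If $J^*$ were definable on such matrices, it would therefore be definable on the family~\eqref{eq:family}. This proves Theorem~\ref{thm:no}.

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Write $m=m_s$ and $D_n=\sum_{i=1}^n(X_i-\mu)$. Let $g(x)=\sum_{i\ge1}(\EXP[X_i|X_0=x]-\mu)$. Then $D_n+g(X_n)-g(X_0)$ is a martingale with bounded increments, whose stationary variance is $\sigma^2$. By ergodicity and Azuma's inequality, for every starting state,
\begin{equation}\label{eq:moments}
  \EXP D_n=O(1),\qquad \EXP D_n^2=n\sigma^2+o(n),\qquad \EXP\, e^{2|D_n|/\sqrt n}=O(1).
\end{equation}
The same estimates hold for the time-reversed chain, which has the same $\mu$ and $\sigma^2$.

If $\sigma^2=0$, the martingale increments vanish and $D_n$ is bounded. For large $m$, the deterministic consumption $Y_t=\lfloor t\mu\rfloor-\lfloor(t-1)\mu\rfloor$ is then feasible from $S_1=\lfloor m/2\rfloor$. So $J^*=0$. From now on, $\sigma^2>0$.

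\subsection{Achievability}

Let $\Xi$ have density $f(w)=2\sin^2(\pi w)$ on $[0,1]$.

\begin{lemma}\label{lem:weak}
Consider a sequence of random variables $B$, independent of $\Xi$, with mean zero and variance $\beta^2>0$. Suppose that $\|B\|_\infty\to0$ and $\EXP B^4=O(\beta^4)$. Then $I(B;\Xi-B)=(2\pi^2+o(1))\beta^2$.
\end{lemma}
The proof is in Appendix~\ref{app:weak}.

We choose the auxiliary variables in~\eqref{eq:var} so that the consumption behaves like a delayed copy of the demand. Let $\{Z_t\}$ be a stationary copy of the demand, independent of $\Xi$, and let $A_j=Z_1+\dots+Z_j$. Put
\[
  n=\lfloor m^{1/2}\rfloor,\quad k=\lfloor m^{1/4}\rfloor,\quad
  m'=m-nm_x,\quad R=nm_x+\lfloor m'\Xi\rfloor .
\]
Choose
\[
  U=Z_0,\quad Y=U_+=Z_1,\quad X=Z_{n+1},\quad X_+=Z_{n+2},\quad S=R-A_n .
\]
Then $S$ and $S_+=R-(Z_2+\dots+Z_{n+1})$ lie in $\cS$. By stationarity of $\{Z_t\}$, the choice is admissible.

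Let $F_j=(Z_{j+1},R-A_j)$ and $h_j=H(F_j|Z_0)$. Then~\eqref{eq:var} gives $J^*\le I(Z_1;F_n|Z_0)$. By stationarity and the Markov property,
\[
  I(Z_1;F_j|Z_0)=h_j-h_{j-1},\qquad j\ge1 .
\]
These differences are nonincreasing in $j$, because $(Z_0,Z_1)\to F_j\to F_{j+1}$ is a Markov chain. Moreover,
\[
  h_n\le H(Z_{n+1})+H(R-A_n),\qquad h_k\ge H(Z_{k+1}|Z_0)+H(R).
\]
Therefore
\begin{equation}\label{eq:ach}
  J^*\le\frac{h_n-h_k}{n-k}\le\frac{I(A_n;R-A_n)+I(Z_0;Z_{k+1})}{n-k}.
\end{equation}
The second mutual information decays geometrically in $k$, so it is $o(m^{-2})$. For the first, put $B=(A_n-n\mu)/m'$. Since $R-A_n$ is a function of $\Xi-B$, Lemma~\ref{lem:weak} and~\eqref{eq:moments} give
\[
  I(A_n;R-A_n)\le(2\pi^2+o(1))\,\frac{n\sigma^2}{m^2}.
\]
Substituting in~\eqref{eq:ach} proves the upper bound.

\subsection{Information theoretic converse}

Fix $L>1$. Let $\Phi$ be a compactly supported smooth function on $\reals$ such that, on $[0,1]$,
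\[
  \Phi(u)=\frac{2\pi}{L}\cot\frac{\pi\,(u+(L-1)/2)}{L}.
\]
On that interval,
\begin{equation}\label{eq:riccati}
  -\Phi'-\tfrac12\Phi^2=2\pi^2/L^2 .
\end{equation}

We apply Lemma~\ref{lem:converse} with $n=\lfloor m^{3/2}\rfloor$. Consider one block, and write
\[
  S=S_{t+1},\quad D=\sum_{i=1}^n(X_{t+i}-\mu),\quad X'=X_{t+n+1},\quad
  \lambda=\frac1m\,\Phi\Big(\frac{S-D}{m}\Big).
\]
Since $\lambda$ is a function of $W_t$, the Donsker--Varadhan inequality gives
\begin{equation}\label{eq:DV}
  I(X_{t+1}^{t+n};W_t|X')\ge\EXP[\lambda D]-\EXP\,\Lambda_{X'}(\lambda),
  \qquad \Lambda_x(u)=\log\EXP[e^{uD}|X'=x].
\end{equation}
All error terms below are uniform in $t$ and in the policy. Our choice of $n$ makes both $1/m$ and $n^{3/2}/m^3$ equal to $o(n/m^2)$.

By causality, $S$ and $D$ are conditionally independent given $X_t$. Taylor's formula and~\eqref{eq:moments} give
\begin{align*}
  \EXP[\lambda D]&=\frac1m\EXP[\Phi(S/m)D]-\frac1{m^2}\EXP[\Phi'(S/m)D^2]+O(n^{3/2}/m^3)\\
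  &=-\frac{n\sigma^2}{m^2}\,\EXP\,\Phi'(S/m)+o(n/m^2).
\end{align*}
Next use $e^a\le1+a+a^2/2+|a|^3e^{|a|}$, together with~\eqref{eq:moments} for the reversed chain. For $|u|\le\|\Phi\|_\infty/m$, this gives $\Lambda_x(u)\le n\sigma^2u^2/2+o(n/m^2)$. Since $\EXP|D|/m\to0$, we obtain
\[
  \EXP\,\Lambda_{X'}(\lambda)\le\frac{n\sigma^2}{2m^2}\,\EXP\,\Phi(S/m)^2+o(n/m^2).
\]
By~\eqref{eq:riccati} and~\eqref{eq:DV}, each block contributes at least $(2\pi^2\sigma^2/L^2-o(1))\,n/m^2$. Letting $T\to\infty$, then $m\to\infty$, and finally $L\downarrow1$ completes the proof.

\begin{remark}\label{rem:cont}
Let $X$ be uniform on $[0,1]$, and let $S\in[0,m]$ be independent of $X$, as in the continuous example of~\cite{LKM}. Apply~\eqref{eq:DV} with $D=X-\frac12$ and no conditioning. Here $\EXP[D|S]=0$, so all error terms are $O(m^{-3})$. Lemma~\ref{lem:weak} with $S=m\Xi$ gives the matching upper bound. Hence $\inf_{P_S}I(S-X;X)=(\pi^2/6+o(1))/m^2$.
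\end{remark}

\section{Conclusions and Discussion}

For Markovian demand, the optimal leakage rate is always given by the fixed point equation~\eqref{eq:acoe}. With two demand states it reduces to the convex program~\eqref{eq:single}, and an optimal policy needs only the previous meter reading. With three states no finite formula exists in general. For large batteries, the rate depends on the demand, to first order, only through its asymptotic variance.

Theorem~\ref{thm:no} rules out a formula that covers all alphabet sizes, but it does not treat every fixed pair of sizes. We have not decided whether a finite formula exists when $2\le m_x<2\lfloor m_s/2\rfloor+2$. We have also not determined the second-order term in Theorem~\ref{thm:large}.

\appendices

\section{Proof of Lemma~\ref{lem:lazy}}\label{app:lazy}

The first inequality follows from the policy $Y_t=1-O_t$. For the second, fix any policy and assume $\epsilon_1\le1/4$. We show that each departure from $Y_t=1-O_t$ costs a constant amount of leakage, while it can hide an event only with probability $O(\epsilon)$.

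Put $K_{-1}=0$ and $K_t=S_{t+1}+G_t-1\in\{-1,0,1\}$, so that $K_0=0$. By~\eqref{eq:cons} and~\eqref{eq:decomp},
\begin{equation}\label{eq:K}
  K_t=K_{t-1}+Y_t-1+O_t .
\end{equation}
Note that $K_t=1$ implies $G_t=1$, and $K_t=-1$ implies $G_t=0$. Let $f_t=\PR(K_t\ne0)$ and $F=\sum_{t=1}^{T-1}f_t$.

Let $E_t$ be the indicator that $O_t=1$ and $(K_{t-2},K_{t-1})\ne(0,0)$. Given the history up to time $t-1$, an event at time $t$ has probability at most $\epsilon_1$. Hence
\begin{equation}\label{eq:E}
  \sum_{t=1}^T\PR(E_t=1)\le2\epsilon_1F .
\end{equation}

\emph{Step 1: $(Y^T,E^T,K_T)$ determines $(O^T,K^T)$.}
By~\eqref{eq:K}, it suffices to show that it determines $O^T$. Suppose that two realizations share $(Y^T,E^T,K_T)$ but have different event sequences. Mark the second by primes. Let $t$ be the last time at which the event sequences differ, say with $O_t=0$ and $O_t'=1$.

Then $E_t'=E_t=0$, so $K'_{t-2}=K'_{t-1}=0$. Running~\eqref{eq:K} backward from $T$ gives $K_t=K_t'$, and then $K_{t-1}=1$. Thus $t\ge2$ and $X_{t-1}=2$. This forces $O_{t-1}=0$ and $G_{t-2}=0$. One more backward step gives $K_{t-2}=1+O'_{t-1}\ge1$, which contradicts $G_{t-2}=0$.

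Since $O^T$ is a function of $X^T$, Step 1 yields
\begin{equation}\label{eq:genie}
  I(X^T;Y^T)\ge H(O^T)+I(X^T;K^T|O^T)-H(E^T)-\log3 .
\end{equation}

\emph{Step 2: $I(X^T;K^T|O^T)\ge c_1F/2$, where $c_1>0$ depends only on $p$ and $b$.}
Define
\[
  \mathcal T=\{1\le t\le T-1:\ K_t\ne0,\ O_t=O_{t+1}=0\}.
\]
If $K_{t-1}=0$ and $O_t=1$, then $K_t=Y_t\ge0$ and $G_t=0$, so $K_t=0$. It follows that $\PR(t\in\mathcal T)\ge f_t-\epsilon_1f_{t-1}-\epsilon_1f_t$. Summing gives $\EXP|\mathcal T|\ge F/2$.

Fix a value $o$ of $O^T$. Given $o$, the sequence $G^T$ determines $X^T$ by~\eqref{eq:decomp}. The possible sequences, with $G_0=0$, are those that have no two adjacent ones and satisfy $G_{r-1}=G_r=0$ whenever $o_r=1$. The conditional probability of such a sequence is proportional to $\prod_rQ(X_r|X_{r-1})$. The $r$th factor lies in $\{\epsilon,\epsilon_1\}$ if $o_r=1$, and in $[\min(p,\bar p)/2,1]$ otherwise. So it varies by a ratio of at most
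\[
  \theta=\max\{1+b,\ 2/\min(p,\bar p)\}.
\]

Suppose that $o_t=o_{t+1}=0$, and condition also on all $G_r$ with $|r-t|\ge2$. Both $(0,0,0)$ and $(0,1,0)$ are possible values of $(G_{t-1},G_t,G_{t+1})$. This triple has at most eight values and affects at most five factors. Hence each value of $G_t$ has conditional probability at most $1-\theta^{-5}/8$. Write this number as $e^{-2c_1}$.

Now fix also a value of $K^T$. This fixes $\mathcal T$ and the values of $G_t$ for $t\in\mathcal T$. Apply the preceding bound successively to the odd or the even elements of $\mathcal T$, whichever are more numerous. It shows that, given $O^T=o$ alone, the probability of these values is at most $e^{-c_1|\mathcal T|}$. Therefore
\[
  D\big(P_{X^T|K^T,O^T}\,\big\|\,P_{X^T|O^T}\big)\ge c_1|\mathcal T|,
\]
and taking expectations completes Step 2.

\emph{Step 3: Conclusion.}
For all $\lambda>0$ and $x\in[0,1]$, we have $h(x)\le\lambda x+e^{-\lambda}$. With $\lambda=c_1/(4\epsilon_1)$, \eqref{eq:E} gives $H(E^T)\le c_1F/2+Te^{-\lambda}$. By~\eqref{eq:genie} and Step 2,
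\[
  I(X^T;Y^T)\ge H(O^T)-Te^{-c_1/(4\epsilon_1)}-\log3 .
\]
Dividing by $T$ and letting $T\to\infty$ proves the lemma.

\section{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

Extend $f$ by zero outside $[0,1]$. For a random variable $Z\ge0$, let $\Ent Z=\EXP[Z\log Z]-\EXP Z\log\EXP Z$. Then
\[
  I(B;\Xi-B)=\int\Ent[f(w+B)]\,dw .
\]
For $w\notin[0,1]$ the integrand is eventually zero. For $w\in(0,1)$, Taylor expansion and $\|B\|_\infty\to0$ give
\[
  \beta^{-2}\Ent[f(w+B)]\to\frac{f'(w)^2}{2f(w)}=4\pi^2\cos^2(\pi w).
\]
This limit integrates to $2\pi^2$ over $[0,1]$. It remains to dominate the integrand.

For every $c>0$,
\[
  \Ent Z\le\EXP[Z\log(Z/c)-Z+c]\le\EXP[(Z-c)^2]/c .
\]
Take $Z=f(w+B)$ and $\sqrt c=\sqrt{f(w)}+\beta$. The function $\sqrt f$ is Lipschitz on $\reals$ with constant $a=\sqrt2\,\pi$. Hence
\[
  \frac{(Z-c)^2}{c}=(\sqrt Z-\sqrt c)^2\big(1+\sqrt{Z/c}\big)^2
  \le(a|B|+\beta)^2(2+a|B|/\beta)^2 .
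\]
Since $\EXP B^4=O(\beta^4)$, the expectation is $O(\beta^2)$ uniformly in $w$. The integrand vanishes outside $[-1,2]$ once $\|B\|_\infty\le1$, so dominated convergence applies.

\end{document}
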